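\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A short proof of stability for the two dimensional heteroclinic attractor in the generalized Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider a Lotka-Volterra system with a cyclic chain of saddles $O_1,\ldots,O_p$, each unstable in the directions of the next two. Afraimovich, Moses and Young showed that the union of their unstable manifolds is asymptotically stable when the saddles are dissipative and certain regions are forward invariant. We give a short, self-contained proof that uses one polynomial and follows orbits backward in time. It needs no cross-sections, transition maps or changes of coordinates. The proof also removes the assumption on invariant regions and replaces dissipativity by three weaker inequalities at each saddle.
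\end{abstract}

\section{Background}

Sequential switching among metastable states is often modeled by a chain of saddles and heteroclinic orbits in a generalized Lotka-Volterra system \cite{AZR}. When the unstable manifolds are one dimensional, there is a well developed stability theory for such chains (see \cite{KM}). When they are two dimensional, a nearby orbit has a choice of routes at every saddle, and the natural candidate for an attractor is the union $\Gamma$ of all the unstable manifolds.

Afraimovich, Moses and Young \cite{AMY} established the asymptotic stability of $\Gamma$ when each saddle is connected to the next two. They compare nullclines to control the flow in three dimensions, straighten the local unstable manifolds, estimate the passage between sections near each saddle, and compose the resulting maps along the possible routes. Podvigina, Castro and Labouriau \cite{PCL} later used local and global maps to obtain stability criteria for a wider class of networks. They observe, however, that the networks from \cite{AMY} which they examine never meet their conditions. We know of no earlier proof of the theorem other than the original one.

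The proof given here studies the past of an orbit, so routes play no role. We show that a backward orbit which stays near $\Gamma$ has at most three nonzero coordinates, and that these lie among three consecutive ones. Such an orbit comes from a saddle, and therefore belongs to $\Gamma$ by definition. Stability follows by compactness.

Three of the ideas we use are classical. The characterization of asymptotic stability by backward orbits goes back to Zubov and to Ura and Kimura \cite{UK}. Comparing competing species through a ratio of powers of their densities goes back to Volterra; see \cite{Z,AY} for extinction theorems of the kind that Lemma~\ref{3D} adapts to backward time. The work closest in method is that of Hofbauer \cite{H} (see also \cite{HS}), who replaces Poincar\'e sections by average Lyapunov functions, whose growth rates need only be checked at equilibria. Lemma~\ref{doubling} is an instance of that principle. The standard average Lyapunov function is a product of powers of coordinates, which vanishes on entire hyperplanes. Our contribution is to use a sum of monomials that vanishes only on the three dimensional faces containing $\Gamma$, and to show that this sum decays near every saddle even when some of its terms grow. All the steps, including the classical ones, are proved below.

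\section{Notation and Results}

We study the system
\begin{equation}\label{LV}
\dot x_i = x_i f_i(x), \qquad f_i(x)=\sigma_i-\sum_{j=1}^n \rho_{ij}x_j, \qquad i=1,\ldots,n,
\end{equation}
with $\sigma_i>0$, $\rho_{ij}>0$ and $\rho_{ii}=1$. The phase space is the closed orthant $\overline{\mathbb{R}^n_+}$, and neighborhoods, interiors and boundaries are taken relative to it. We write $\phi^t$ for the flow. The \emph{support} of $x$, that is $\{i: x_i>0\}$, is constant along orbits.

Let $O_k$ be the equilibrium with $x_k=\sigma_k$ and all other coordinates zero, and put
$$
\lambda_j^k=f_j(O_k)=\sigma_j-\rho_{jk}\sigma_k .
$$
In this notation $\lambda^k_k=0$. The eigenvalues at $O_k$ are $-\sigma_k$ and the numbers $\lambda_j^k$ with $j\ne k$.

Fix $p\le n$. For $1\le k\le p$, the expressions $k\pm1$ and $k\pm2$ are reduced modulo $p$ into $\{1,\ldots,p\}$. We call the sets $I_k=\{k,k+1,k+2\}$ \emph{triples}. We assume that for each $k\le p$
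\begin{equation}\label{signs}
\lambda^k_{k+1}>0,\qquad \lambda^k_{k+2}>0,\qquad \lambda^k_j<0 \quad\text{for } j\in\{1,\ldots,n\}\setminus I_k .
\end{equation}
The union of these $p$ saddles and their unstable manifolds is the invariant set
$$
\Gamma=\{x\in\overline{\mathbb{R}^n_+} : \phi^t(x)\to O_k \text{ as } t\to-\infty \text{ for some } k\le p\}.
$$

\begin{defn}
The set $\Gamma$ is {\bf asymptotically stable} if for every neighborhood $N$ of $\Gamma$ there is $\epsilon>0$ such that $\mathrm{dist}(x,\Gamma)<\epsilon$ implies that $\phi^t(x)\in N$ for all $t\ge0$ and that $\mathrm{dist}(\phi^t(x),\Gamma)\to0$ as $t\to+\infty$.
\end{defn}

Two further hypotheses appear in \cite{AMY}. The first is that each saddle is \emph{dissipative}:
\begin{equation}\label{dis}
\max\{\lambda^k_{k+1},\lambda^k_{k+2}\}<\min_{j\notin I_k}\{|\lambda^k_j|,\sigma_k\}.
\end{equation}
The second concerns the region $D_k$ of points with support in $I_k$ and $f_{k+2}\ge0$. One may also take $D_k$ to be the part of this region inside the box $\prod_i[0,\sigma_i]$. The main theorem of \cite{AMY}, Theorem~2.3 there, is the following.

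\begin{thm}[Afraimovich, Moses and Young]\label{original}
Assume, for every $k\le p$, that \eqref{signs} and \eqref{dis} hold and that $D_k$ is forward invariant and contains the unstable manifold of $O_k$ in the orthant. Then $\Gamma$ is asymptotically stable.
\end{thm}

We prove a stronger statement.

\begin{thm}\label{main}
Let $p\ge5$. Assume, for every $k\le p$, that \eqref{signs} holds and that
\begin{equation}\label{pairs}
\lambda^k_{k-2}+\lambda^k_{k+1}<0,\qquad
\lambda^k_{k-2}+\lambda^k_{k+2}<0,\qquad
\lambda^k_{k-1}+\lambda^k_{k+2}<0 .
\end{equation}
Then $\Gamma$ is compact and asymptotically stable.
\end{thm}

To see that this contains Theorem~\ref{original}, we check that the hypotheses of that theorem force $p\ge5$. If $p\le2$, then $\lambda^k_{k+2}=\lambda^k_k=0$, contrary to \eqref{signs}. If $p=3$ or $4$, then \eqref{signs} gives $f_1(O_3)>0$. For small $\epsilon>0$ the point $(\epsilon,0,\sigma_3-\rho_{31}\epsilon,0,\ldots,0)$ of $D_1$ then has $f_3=0$ and $\dot f_3=-\rho_{31}\epsilon f_1<0$, so $D_1$ is not forward invariant. Thus $p\ge5$. Now $k-2,k-1\notin I_k$, so \eqref{signs} and \eqref{dis} imply \eqref{pairs}.

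From here on we assume the hypotheses of Theorem~\ref{main}. Section~\ref{section:3D} treats orbits supported in a triple. Section~\ref{section:local} introduces the polynomial and estimates it near a saddle, and Section~\ref{section:stable} completes the proof. Section~\ref{section:parameters} gives parameters covered by Theorem~\ref{main} but not by Theorem~\ref{original}.

\section{Three Dimensions}\label{section:3D}

\subsection{Set-up}

We first confine the flow to a compact set away from the origin. The sum $s=x_1+\cdots+x_n$ satisfies
$$
\sigma_{\min}s-\rho_{\max}s^2\le \dot s\le \sigma_{\max}s-\rho_{\min}s^2 .
$$
Fix $0<a<\sigma_{\min}/\rho_{\max}$ and $b>\sigma_{\max}/\rho_{\min}$, and let $K=\{x: a\le s\le b\}$. Then $K$ and its interior are forward invariant. The interior contains every $O_k$, and hence contains $\Gamma$. The points whose entire backward orbit exists and lies in $K$ form the compact set
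$$
A=\bigcap_{t\ge0}\phi^t(K).
$$

\subsection{Backward Orbits in a Triple}

\begin{lem}\label{3D}
If $x\in A$ and the support of $x$ is contained in a triple, then $x\in\Gamma$.
\end{lem}

\begin{proof}
After a cyclic relabeling the triple is $\{1,2,3\}$. Since $p\ge5$, condition \eqref{signs} shows that $\lambda_l^m$ has the sign of $l-m$ for $l,m\in\{1,2,3\}$. For indices $i<j$ in the support, \eqref{LV} gives
\begin{equation}\label{ratio}
\frac{d}{dt}\left(\frac{\ln x_j}{\sigma_j}-\frac{\ln x_i}{\sigma_i}\right)
=\sum_{m=1}^3\left(\frac{\lambda_j^m}{\sigma_j}-\frac{\lambda_i^m}{\sigma_i}\right)\frac{x_m}{\sigma_m}
\end{equation}
along the orbit, and the coefficients with $i\le m\le j$ are positive.

Let $i$ be the smallest index in the support. We claim that $x_j(t)\to0$ as $t\to-\infty$ for every other $j$ in the support. Treating these $j$ in decreasing order, we may suppose that $x_m(t)\to0$ for $m>j$. Since $s\ge a$, the right side of \eqref{ratio} then exceeds a positive constant for all sufficiently negative $t$. So the function differentiated on the left tends to $-\infty$. As $x_i\le b$, the claim follows.

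The $\alpha$-limit set of $x$ is therefore a nonempty compact invariant subset of the open half-axis $x_i>0$. There the equation is $\dot x_i=x_i(\sigma_i-x_i)$, and the only such subset is $\{O_i\}$. Hence $x\in\Gamma$.
\end{proof}

\section{The Dynamics in the Full Phase Space}

\subsection{Local Dynamics Near a Saddle}\label{section:local}

Call a set $S\subset\{1,\ldots,n\}$ \emph{forbidden} if no triple contains it. Write $x^S=\prod_{i\in S}x_i$ and $f_S=\sum_{i\in S}f_i$, and define
$$
V(x)=\sum_{S\ \mathrm{forbidden}}x^S .
$$
(The terms are the squarefree monomials in the Stanley-Reisner ideal of the complex of triples.) Then $V\ge0$, and $V(x)=0$ exactly when the support of $x$ lies in a triple. Along orbits
$$
\dot V=\sum_{S\ \mathrm{forbidden}}f_S(x)\,x^S ,
$$
so there is a constant $M>0$ with $\dot V\le MV$ on $K$.

\begin{lem}\label{local}
For each $k\le p$ there are $c>0$ and an open neighborhood $B$ of $O_k$ on which $\dot V\le -cV$.
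\end{lem}

\begin{proof}
The triples containing $k$ consist of $k$ and two adjacent entries of the list
$$
k-2,\quad k-1,\quad k+1,\quad k+2 ,
$$
whose entries are distinct because $p\ge5$. So if $S$ is forbidden, then $S\setminus\{k\}$ contains a set $R$ consisting either of one index not in the list or of two nonadjacent entries of the list. In both cases $R\cup\{k\}$ is forbidden. Also $f_R(O_k)<0$, by \eqref{signs} in the first case and by \eqref{pairs} in the second. Fix such an $R$ for each $S$. There are two possibilities.
\begin{itemize}
\item[(i)] $S\setminus\{k\}=R$. Then $f_S(O_k)=f_R(O_k)<0$, because $f_k(O_k)=0$.
\item[(ii)] $S$ contains an index $l\notin R\cup\{k\}$. Near $O_k$ all coordinates are bounded and $x_k$ is bounded away from zero, so for a constant $C$
$$
x^S\le C\,x_l\,x^{R\cup\{k\}}\le C\,x_l\,V(x).
$$
Here $x_l\to0$ as $x\to O_k$.
\end{itemize}
Choose $c>0$ with $f_S(O_k)<-2c$ for all $S$ of type (i), and write
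$$
\dot V+2cV=\sum_{S\ \mathrm{forbidden}}(f_S(x)+2c)\,x^S .
$$
On a small enough neighborhood of $O_k$ the terms of type (i) are nonpositive, and those of type (ii) add up to at most $cV$.
\end{proof}

\subsection{Stability of the Heteroclinic Surface}\label{section:stable}

A point of $\Gamma$ spends all but a finite part of its past near a saddle. This extends the local estimate to a neighborhood of $\Gamma$.

\begin{lem}\label{doubling}
For each $z\in\Gamma$ there are an open neighborhood $U_z\subset K$ of $z$ and a time $T>0$ such that $V(\phi^{-T}(x))\ge 2V(x)$ for all $x\in U_z$.
\end{lem}

\begin{proof}
Let $O_k$ be the backward limit of $z$, and take $B$ and $c$ from Lemma~\ref{local}. Choose $\tau>0$ such that $\phi^t(z)\in B$ for $t\le-\tau$, and then $T>\tau$ such that $e^{M\tau-c(T-\tau)}\le 1/2$. By continuous dependence, the orbit of any $x$ close enough to $z$ lies in the interior of $K$ for $-T\le t\le0$, and in $B$ for $-T\le t\le-\tau$. Integrating $\dot V\le-cV$ over $[-T,-\tau]$ and $\dot V\le MV$ over $[-\tau,0]$ gives
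$$
V(x)\le e^{M\tau-c(T-\tau)}\,V(\phi^{-T}(x))\le \tfrac12 V(\phi^{-T}(x)),
$$
as required.
\end{proof}

\begin{thm*}[Theorem~\ref{main}, restated]
If $p\ge5$ and \eqref{signs} and \eqref{pairs} hold for every $k\le p$, then $\Gamma$ is compact and asymptotically stable.
\end{thm*}

\begin{proof}
Let $U=\bigcup_{z\in\Gamma}U_z$, an open set with $\Gamma\subset U\subset K$. Suppose that the entire backward orbit of $x$ lies in $U$, and let $\mu<\infty$ be the supremum of $V$ on that backward orbit. Applying Lemma~\ref{doubling} at each of its points gives $2\mu\le\mu$, so $\mu=0$. Together with Lemma~\ref{3D}, this shows that
\begin{equation}\label{key}
\phi^t(x)\in U \text{ for all } t\le0
\quad\Longrightarrow\quad x\in A\cap\{V=0\}
\quad\Longrightarrow\quad x\in\Gamma .
\end{equation}
Every point of $\Gamma$ satisfies the first condition. Hence $\Gamma=A\cap\{V=0\}$, which is compact.

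The rest is the classical argument for the backward orbit criterion. Any neighborhood of $\Gamma$ contains a compact neighborhood $N\subset U$ of $\Gamma$. Suppose there are points $q_m\in N$ with $\mathrm{dist}(q_m,\Gamma)\to0$ whose forward orbits leave $N$. Let $y_m=\phi^{t_m}(q_m)$ be the first point at which the orbit of $q_m$ meets $\partial N$. Since $\Gamma$ is compact, invariant and disjoint from $\partial N$, we have $t_m\to\infty$. Let $y\in\partial N$ be a limit point of the $y_m$. For each $t\ge0$ the compact set $\phi^t(N)$ contains $y_m$ for large $m$, so it contains $y$. Thus the backward orbit of $y$ lies in $N$, and \eqref{key} gives $y\in\Gamma$, a contradiction.

Consequently every orbit starting close enough to $\Gamma$ remains in $N$. Its $\omega$-limit set is an invariant subset of $N$, and so lies in $\Gamma$ by \eqref{key}. Hence its distance to $\Gamma$ tends to zero.
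\end{proof}

\subsection{A Larger Parameter Set}\label{section:parameters}

Condition \eqref{pairs} is strictly weaker than dissipativity. For any $5\le p\le n$, take all $\sigma_i=1$ and
$$
\rho_{k+1,k}=0.2,\qquad \rho_{k+2,k}=0.9,\qquad \rho_{k-2,k}=2 \qquad (1\le k\le p),
$$
with every other off-diagonal coefficient equal to $1.2$. Then
$$
(\lambda^k_{k-2},\lambda^k_{k-1},\lambda^k_{k+1},\lambda^k_{k+2})=(-1,\,-0.2,\,0.8,\,0.1).
$$
Condition \eqref{signs} holds, and the three sums in \eqref{pairs} are $-0.2$, $-0.9$ and $-0.1$. So $\Gamma$ is asymptotically stable. Yet none of the $p$ saddles is dissipative, since $\lambda^k_{k+1}>|\lambda^k_{k-1}|$. All these inequalities are strict, so they persist on an open set of parameters.

\section{Conclusion}

The stability of $\Gamma$ reduces to two computations. The inequality $\dot V\le-cV$ near the saddles forces a backward orbit that stays near $\Gamma$ to be supported in a triple, and the identity \eqref{ratio} then carries it back to a saddle. The distance from an orbit to $\Gamma$ never has to be estimated. For this reason we need neither the smoothness of the unstable manifolds nor any comparison between the radial eigenvalue $-\sigma_k$ and the unstable ones. The identification of $\Gamma$ with a cylinder or a M\"obius strip is a separate theorem of \cite{AMY}, which is neither used nor reproved here.

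\end{document}
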